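# On the sharp interface limit of a phase field system related to tumor growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the sharp interface limit of the viscous Cahn–Hilliard tumor growth system whose proliferation rate is inversely proportional to the interface thickness. Formal asymptotics predict a free boundary problem in which the reaction takes place on the interface only. We prove that this prediction fails for the proliferation function of the model: a volume reaction of Fisher–KPP type survives in the pure phases. In three dimensions, for arbitrary data of bounded energy and on every finite time interval, subsequences converge to weak solutions of the corrected problem. We also prove weak-strong uniqueness for that problem. Hence, for well-prepared data, the whole family converges to the regular solution as long as the latter exists. The formal limit is valid precisely when the proliferation function has zero slope at the pure phases.

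**Key words:** phase field model, tumor growth, sharp interface limit, varifold solutions, weak-strong uniqueness

**AMS (MOS) Subject Classification:** 35B25, 35K57, 35R35, 92C50

## 1. Introduction

This paper concerns the behavior as $\varepsilon\searrow0$ of the system

$$\alpha\partial_t\mu+\partial_tu-\Delta\mu=\varepsilon^{-1}p(u)(\sigma-\gamma\mu)\tag{1.1}$$

$$\mu=\alpha\varepsilon\,\partial_tu-\varepsilon\Delta u+\varepsilon^{-1}\mathcal W'(u)\tag{1.2}$$

$$\partial_t\sigma-\Delta\sigma=-\varepsilon^{-1}p(u)(\sigma-\gamma\mu)\tag{1.3}$$

in a smooth bounded domain $\Omega\subset\mathbb R^3$, supplemented by

$$\partial_\nu\mu=\partial_\nu u=\partial_\nu\sigma=0\ \text{ on }\partial\Omega,\qquad(\mu,u,\sigma)(0)=(\mu_{0\varepsilon},u_{0\varepsilon},\sigma_{0\varepsilon}).\tag{1.4}$$

The model goes back to Hawkins-Daarud, van der Zee and Oden [12]. The tumor and the healthy tissue correspond to $u\simeq1$ and $u\simeq-1$, and are separated by a layer of width $\varepsilon$. The functions $\mu$ and $\sigma$ are the chemical potential and the nutrient concentration, and $\alpha,\gamma>0$ are constants. The nonlinearities of the model are

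$$\mathcal W(r)=\tfrac14(1-r^2)^2,\qquad p(r)=p_0(1-r^2)^+,\tag{1.5}$$

so that $p=2p_0\sqrt{\mathcal W}$ in $[-1,1]$.

Colli, Gilardi and Hilhorst [6] proved well-posedness for fixed $\varepsilon$. They motivated the form of the system by its expected sharp interface limit, which Hilhorst, Kampmann, Nguyen and van der Zee [14] derived by formal asymptotics. In that limit, $u=\pm1$ on the two sides of a surface $\Gamma_t$ with normal velocity $V$ and mean curvature $\kappa$, and

$$c_0(\alpha V+\kappa)=2\mu\ \text{ on }\Gamma_t,\qquad\alpha\partial_t\mu+\partial_tu-\Delta\mu=R,\qquad\partial_t\sigma-\Delta\sigma=-R.\tag{1.6}$$

Here $c_0=2\sqrt2/3$. With $\delta_\Gamma$ denoting the area measure of $\Gamma_t$, the predicted reaction is

$$R=2\sqrt2\,p_0(\sigma-\gamma\mu)\,\delta_\Gamma.\tag{1.7}$$

We carry out the limit rigorously and find that (1.7) has to be replaced by

$$R=p_0\bigl(2\sqrt2\,\delta_\Gamma+(u\mu)^-\bigr)(\sigma-\gamma\mu),\qquad r^-:=\max\{-r,0\}.\tag{1.8}$$

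In the healthy tissue, for instance, the limit obeys the logistic equation
$$\alpha\partial_t\mu-\Delta\mu=p_0\mu^+(\sigma-\gamma\mu)$$
instead of the heat equation. The reason is the classical outer expansion $u\simeq\pm1+\varepsilon\mu/2$ (cf. [19]). The function $p$ vanishes only linearly at $\pm1$, so this small deviation contributes to $\varepsilon^{-1}p(u)$ at leading order. For another model, the order of vanishing of such prefactors is discussed formally in [11].

Convergence to smooth interface motions was proved in [1] for the Cahn–Hilliard equation and in [3] for phase field systems. Global weak limits were obtained in [4, 23]. Rigorous results for tumor models are contained in [8, 18, 20, 21]. The closest one is due to Riva and Rocca [20], who obtain varifold solutions for $\alpha=0$ and reactions of order one. To our knowledge, no rigorous result covers the factor $\varepsilon^{-1}$ in (1.1) and (1.3). The energy density controls $\mathcal W(u)/\varepsilon$ but not $\sqrt{\mathcal W(u)}/\varepsilon$, so even a bound for the reaction needs an additional argument.

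Our first theorem holds through topological changes. Besides Chen's discrepancy estimate [4], it uses an $L^1$ estimate near the wells in the spirit of [2], and a differential equation for the distribution of the values of $u$.

Our second theorem is a weak-strong uniqueness principle. We take the relative interfacial energy from Fischer, Laux and Simon [10], and its use for varifolds from Hensel and Laux [13]. Here the resulting inequality does not close, since it contains the unweighted volume between the two interfaces. For the Mullins–Sekerka problem, weak-strong uniqueness was obtained in [9] through a reduction to graphs. Our varifolds are not known to be rectifiable, and we estimate that volume by duality instead.

Section 2 contains the assumptions and the statements. Uniqueness is proved in Section 3. Uniform estimates are derived in Section 4 and used in Section 5 to pass to the limit. Section 6 provides regular solutions on a short time interval.

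## 2. Statement of the problem and results

Let $\Omega\subset\mathbb R^3$ be bounded, connected and smooth. We fix $T>0$ and set $Q_t:=\Omega\times(0,t)$ and $Q:=Q_T$. Throughout the paper, $\alpha\in(0,1)$, $\gamma>0$, $\mathcal W$ is as in (1.5), and

$$p(r)=(1-r^2)^+\hat p(r),\qquad\hat p\ \text{ Lipschitz, nonnegative and not identically zero on }[-1,1].\tag{2.1}$$

We put

$$p^*:=\max_{[-1,1]}\hat p,\qquad k:=\sqrt2\int_{-1}^1\hat p,\qquad z:=\sigma-\gamma\mu,\qquad b:=\hat p(u)(u\mu)^-.$$

The case (1.5) corresponds to $\hat p\equiv p_0$ and $k=2\sqrt2p_0$.

For data in $H^1(\Omega)$, problem (1.1)–(1.4) has a unique solution $(\mu_\varepsilon,u_\varepsilon,\sigma_\varepsilon)$ with components in $H^1(0,T;L^2)\cap L^2(0,T;H^2)$. Indeed, in the variables $x/\sqrt\varepsilon$ and $t/\varepsilon$ it is the problem solved in [6], with potential $\mathcal W/\varepsilon$. Its energy is

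$$\mathcal E_\varepsilon:=\int_\Omega\Bigl(e_\varepsilon+\frac\alpha2\mu_\varepsilon^2+\frac1{2\gamma}\sigma_\varepsilon^2\Bigr),\qquad e_\varepsilon:=\frac\varepsilon2|\nabla u_\varepsilon|^2+\frac1\varepsilon\mathcal W(u_\varepsilon).$$

We assume that

$$\mathcal E_\varepsilon(0)\to\mathcal E_0<\infty,\qquad(\mu_{0\varepsilon},u_{0\varepsilon},\sigma_{0\varepsilon})\to(\mu_0,2\chi_0-1,\sigma_0)\ \text{ weakly in }L^2(\Omega)^3.\tag{2.2}$$

Every family of bounded energy satisfies this along a subsequence.

In the limit problem we write $u=2\chi-1$ with $\chi\in\{0,1\}$. For a measure $R$, the last two equations in (1.6), with their initial and boundary conditions, mean that

$$\begin{aligned}\int_Q\bigl(-(\alpha\mu+2\chi)\partial_t\psi+\nabla\mu\cdot\nabla\psi\bigr)&=\int\psi\,dR+\int_\Omega(\alpha\mu_0+2\chi_0)\psi(0),\\ \int_Q\bigl(-\sigma\partial_t\psi+\nabla\sigma\cdot\nabla\psi\bigr)&=-\int\psi\,dR+\int_\Omega\sigma_0\psi(0)\end{aligned}\tag{2.3}$$

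for every Lipschitz function $\psi$ on $\overline Q$ with $\psi(T)=0$.

**Definition 2.1.** A triplet $(\mu,\chi,\sigma)$ with initial value $(\mu_0,\chi_0,\sigma_0)$ is a *regular solution* if the following conditions hold.

(i) The two phases are separated by nonempty compact surfaces $\Gamma_t\subset\Omega$ without boundary. Let $s$ be the signed distance from $\Gamma_t$, positive where $\chi=1$. For some $r_0>0$, the tube $\{|s|\le3r_0\}$ lies in $\Omega\times[0,T]$, and both $s$ and $N:=\nabla s$ are $C^1$ functions of $(x,t)$ there.

(ii) The functions $\mu,\sigma$ are Lipschitz on $\overline Q$, and (2.3) holds with $R=(k\delta_\Gamma+b)z$.

(iii) On $\Gamma_t$ we have $c_0(\alpha V+\kappa)=2\mu$, where $V:=\partial_ts$ and $\kappa:=-\Delta s$.

To define weak solutions, we use the following notation. For $\chi\in L^\infty(0,T;BV(\Omega;\{0,1\}))$, set $A_t:=|\nabla\chi(t)|$, $A:=A_t\,dt$, and write $\nabla\chi=nA$. Sobolev functions are evaluated $A$-a.e. through their precise representatives. Let $\mathbb B$ be the closed unit ball of $\mathbb R^3$, with variable $q$. Given a measure $\lambda$ on $\overline Q\times\mathbb B$, we denote the projection of $F\lambda$ onto $\overline Q$ by $\langle F\rangle$. Finally, let

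$$\mathbb T(q):=q\otimes q-\tfrac12(1+|q|^2)I.$$

**Definition 2.2.** A *weak solution* with data $(\mu_0,\chi_0,\sigma_0,\mathcal E_0)$ consists of

- functions $\mu,\sigma\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ and $\chi\in C^0([0,T];L^1)\cap L^\infty(0,T;BV(\Omega;\{0,1\}))$, with $\chi(0)=\chi_0$ and $z\in L^2(A)$;
- finite nonnegative measures $\lambda=\lambda_t\,dt$ on $\overline Q\times\mathbb B$ and $\varpi$ on $\overline Q$;
- functions $v\in L^2(\lambda)$ and $\hat z\in L^2(\varpi)$.

They are required to satisfy (2.3) with $R=(kA+b)z+\hat z\varpi$, as well as

$$c_0\nabla\chi=\langle q\rangle\ \text{ in }Q,\qquad c_0\partial_t\chi=\langle v\rangle\ \text{ in }\overline\Omega\times(0,T),\tag{2.4}$$

$$\langle|q|^2\rangle\ge c_0A,\qquad\varpi\le3p^*\bigl(\langle1\rangle-c_0A\bigr),\tag{2.5}$$

$$\int\bigl(\alpha v\,q\cdot X+\mathbb T(q):\nabla X\bigr)d\lambda=-2\int_Q\chi\operatorname{div}(\mu X)\tag{2.6}$$

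for all $X\in C^0([0,T];C^1(\overline\Omega)^3)$ tangent to $\partial\Omega$. Moreover, for a.a. $t$,

$$\begin{aligned}&\int\frac{1+|q|^2}2\,d\lambda_t+\int_\Omega\Bigl(\frac\alpha2\mu(t)^2+\frac1{2\gamma}\sigma(t)^2\Bigr)+\int_{Q_t}\Bigl(|\nabla\mu|^2+\frac1\gamma|\nabla\sigma|^2+\frac1\gamma bz^2\Bigr)\\&\qquad+\alpha\int v^2d\lambda+\frac k\gamma\int z^2dA+\frac1\gamma\int\hat z^2d\varpi\le\mathcal E_0,\end{aligned}\tag{2.7}$$

where the last three integrals extend over the times in $(0,t)$.

**Remark 2.3.** The measure $\lambda$ is a generalized oriented varifold, and $\langle1\rangle-c_0A$ accounts for layers that are not visible in $\chi$. The measure $\varpi$ is the proliferation rate carried by those layers. If $\langle1\rangle=c_0A$, then $q=n$ and $\varpi=0$, and one recovers the $BV$ formulation of (1.6) with $R=(k\delta_\Gamma+b)z$.

We can now state the two main results.

**Theorem 2.4.** *Assume (2.1) and (2.2). There is a weak solution with data $(\mu_0,\chi_0,\sigma_0,\mathcal E_0)$ such that, along a subsequence,*

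$$u_\varepsilon\to2\chi-1\ \text{ in }C^0([0,T];L^2),\qquad(\mu_\varepsilon,\sigma_\varepsilon)\to(\mu,\sigma)\ \text{ in }L^2(Q)\text{ and weakly in }L^2(0,T;H^1),$$

*and, weakly star as measures on $\overline Q$,*

$$e_\varepsilon\to\tfrac12\langle1+|q|^2\rangle,\qquad\varepsilon^{-1}p(u_\varepsilon)\to kA+b+\varpi,\qquad\varepsilon^{-1}p(u_\varepsilon)(\sigma_\varepsilon-\gamma\mu_\varepsilon)\to R.$$

*In the case (1.5), we also have $kA+\varpi=p_0\langle2+|q|^2\rangle$.*

**Theorem 2.5.** *Let a regular solution with initial value $(\mu_0,\chi_0,\sigma_0)$ exist on $[0,T]$, and let*

$$\mathcal E_0=c_0\mathcal H^2(\Gamma_0)+\int_\Omega\Bigl(\frac\alpha2\mu_0^2+\frac1{2\gamma}\sigma_0^2\Bigr).\tag{2.8}$$

*Then every weak solution with these data coincides with it. Moreover, $q=N$ holds $\lambda$-a.e., $\langle1\rangle=c_0\delta_\Gamma$ and $\varpi=0$.*

*Consequently, under (2.2) and (2.8), the whole family converges to the regular solution in the sense of Theorem 2.4, and $\varepsilon^{-1}p(u_\varepsilon)\to k\delta_\Gamma+\hat p(u)(u\mu)^-$.*

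Condition (2.8) only asks for convergence of the initial energies. It holds, for example, for $u_{0\varepsilon}=\tanh(s(\cdot,0)/(\sqrt2\varepsilon))$, $\mu_{0\varepsilon}=\mu_0$ and $\sigma_{0\varepsilon}=\sigma_0$. Regular solutions exist for smooth compatible data.

**Proposition 2.6.** *Let $\Gamma_0\subset\Omega$ be a smooth closed surface separating the phases of $\chi_0$. Let $\mu_0,\sigma_0\in C^\infty(\overline\Omega)$ have zero normal derivative on $\partial\Omega$, and assume*

$$2\mu_0=c_0\kappa\quad\text{and}\quad\sigma_0=\gamma\mu_0\quad\text{on }\Gamma_0.\tag{2.9}$$

*Then a regular solution exists for some $T>0$. The same holds for the formal problem, in which $b$ is replaced by $0$.*

**Corollary 2.7.** *If $\hat p(1)=\hat p(-1)=0$, the limit problem is the formal one. Otherwise, and in particular for (1.5), there are data satisfying (2.2) and (2.8) for which the formal problem has a regular solution, but no subsequence converges to it on any interval $(0,\tau)$.*

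Indeed, $b=0$ in the first case. If $\hat p(-1)>0$, take a ball of radius $r$ as the initial tumor. Set $\mu_0=c_0/r$ and $\sigma_0=\gamma\mu_0+\phi$, where $\phi\not\equiv0$ is smooth and compactly supported in the healthy region. By the results above, the family converges for a short time to a regular solution of the corrected problem. Near a point where $\phi\ne0$ and for small $t$, this solution satisfies $\partial_t\sigma-\Delta\sigma=-bz\ne0$. The formal problem requires $\partial_t\sigma-\Delta\sigma=0$ there. If $\hat p(1)>0$, exchange the phases and take $\mu_0=-c_0/r$.

**Remark 2.8.** We do not claim that hidden layers are absent after the first singularity. The assumption $\alpha>0$ is used in both theorems. In particular, it gives the strong compactness of $\mu_\varepsilon$ needed for the nonlinear term $bz$.

We close the section with some tools. The letter $c$ denotes constants that may vary from line to line. They may depend on the data and on a fixed regular or weak solution, but not on $\varepsilon$, $\delta$ or $\tau$.

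Chen's estimate [4, Thm. 3.6] states that, for every $\eta>0$, there are $\varepsilon_\eta,c_\eta>0$ such that

$$\int_\Omega\Bigl(\frac\varepsilon2|\nabla u|^2-\frac{\mathcal W(u)}\varepsilon\Bigr)^+\le\eta\int_\Omega\Bigl(\frac\varepsilon2|\nabla u|^2+\frac{\mathcal W(u)}\varepsilon\Bigr)+c_\eta\,\varepsilon\int_\Omega\Bigl|\varepsilon\Delta u-\frac{\mathcal W'(u)}\varepsilon\Bigr|^2\tag{2.10}$$

for $\varepsilon<\varepsilon_\eta$ and all $u\in H^2(\Omega)$ with $\partial_\nu u=0$.

For $F\in H^1(\Omega)$, $\mathcal H^2$-almost every point is a Lebesgue point [7, Ch. 4]. Truncation and mollification therefore give

$$\int F\,X\cdot n\,dA_t=-\int_\Omega\chi(t)\operatorname{div}(FX)\quad\text{if }F\in H^1(\Omega)\cap L^1(A_t),\ X\in C_c^1(\Omega)^3.\tag{2.11}$$

On bounded time intervals, the Neumann heat semigroup satisfies (see [17, Ch. 3])

$$\|e^{t\Delta}g\|_\infty+t^{1/2}\|\nabla e^{t\Delta}g\|_\infty+t\|\Delta e^{t\Delta}g\|_\infty\le c\|g\|_\infty.\tag{2.12}$$

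Finally, we need an estimate for heat potentials. Let $S_\tau:=\bigcup_{0<t<\tau}\Gamma_t\times\{t\}$, with the measure $d\mathcal H^2dt$. We write $\partial_t^\circ:=\partial_t-VN\cdot\nabla$ for the normal time derivative and $D:=(\nabla_\Gamma,\partial_t^\circ)$. The symbol $\operatorname{Lip}$ denotes the Lipschitz constant in $(x,t)$.

**Lemma 2.9.** *Let $\Gamma_t$ be as in Definition 2.1(i), $a\in\{\alpha,1\}$ and $\tau\le\min\{1,T\}$. Let $\psi$ solve $a\partial_t\psi-\Delta\psi=f\delta_\Gamma$ in $Q_\tau$, with $\partial_\nu\psi=0$ and $\psi(0)=0$. Then*

$$\|\psi\|_\infty\le c\,\tau^{1/10}\|f\|_{L^5(S_\tau)}.$$

*If $f\in W^{1,5}(S_\tau)$ vanishes at $t=0$, then*

$$\operatorname{Lip}\psi\le c\,\tau^{1/10}\|Df\|_{L^5(S_\tau)}.$$

*The surfaces enter the constant only through $r_0$ and bounds for $\partial_ts$ and $\partial_tN$.*

*Proof.* Let $G$ be the fundamental solution of $a\partial_t-\Delta$ in $\mathbb R^3$. It suffices to treat $G*(f\delta_\Gamma)$. Indeed, cutting this function off near $\partial\Omega$ produces a source that vanishes at $t=0$ and is bounded, together with its time derivative, by $c\|f\|_{L^1}$. Its contribution is estimated by (2.12).

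Write $\vartheta=t-t'$. We have $\int_{\Gamma_{t'}}G(x-\omega,\vartheta)^{5/4}d\omega\le c\vartheta^{-7/8}$, and Hölder's inequality gives the first estimate.

Integration by parts on $S_\tau$ shows that every first derivative of $f\delta_\Gamma$, in space or time, has the form
$$f_1\delta_\Gamma+\operatorname{div}(f_2N\delta_\Gamma),\qquad|f_1|\le c(|f|+|Df|),\quad|f_2|\le c|f|.$$
Morrey's inequality, applied after extending $f$ by zero to negative times, gives $\|f\|_\infty\le c\tau^{2/5}\|Df\|_5$. Thus the first estimate covers $f_1$.

To treat $f_2$, put $d:=\operatorname{dist}(x,\Gamma_t)$. For $\omega\in\Gamma_{t'}$ we have $|x-\omega|\ge d-c\vartheta$ and $|(x-\omega)\cdot N(\omega,t')|\le c(d+\vartheta+|x-\omega|^2)$. Hence

$$\int_{\Gamma_{t'}}|\nabla G(x-\omega,\vartheta)\cdot N|\,d\omega\le c\bigl(d\,\vartheta^{-3/2}e^{-d^2/(c\vartheta)}+\vartheta^{-1/2}\bigr).$$

The integral of the right-hand side over $0<\vartheta<1$ is bounded independently of $d$. So $f_2$ contributes at most $c\|f\|_\infty$. ∎

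## 3. Weak-strong uniqueness

Here we prove Theorem 2.5. The components of the regular solution carry a bar, and we set

$$\rho:=\chi-\bar\chi,\qquad m:=\mu-\bar\mu,\qquad\theta:=\sigma-\bar\sigma,\qquad y:=z-\bar z=\theta-\gamma m.$$

Integrals with respect to $\lambda$, $A$ and $\varpi$ extend over the time interval under consideration.

**The relative energy.** Let $\zeta(r):=((1-r^2/r_0^2)^+)^3$. Choose $\eta\in C_c^\infty(-2r_0,2r_0)$ with $0\le\eta\le1$ and $\eta=1$ on $[-r_0,r_0]$. Define

$$\xi:=\zeta(s)N,\qquad B:=-\eta(s)\,\partial_ts\,N,\qquad\ell:=1-q\cdot\xi,\qquad w:=v+B\cdot q.$$

Since $|q|\le1$, we have

$$|q-\xi|^2+(1-|q|^2)+s^2\le c\ell,\qquad\ell=1\ \text{ where }|s|\ge r_0.\tag{3.1}$$

Along each normal segment, $N$ and $\partial_ts$ are constant and $\Delta s$ is uniformly Lipschitz. We set

$$E(t):=\int\Bigl(\frac{1+|q|^2}2-q\cdot\xi\Bigr)d\lambda_t+\int_\Omega\Bigl(\frac\alpha2m(t)^2+\frac1{2\gamma}\theta(t)^2\Bigr).$$

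By (2.4) and (2.5), $\int q\cdot\xi\,d\lambda_t\le c_0A_t(\Omega)\le\int|q|^2d\lambda_t$. It follows that

$$c_0\int(1-\xi\cdot n)\,dA_t\le\int\ell\,d\lambda_t\le2E(t),\qquad\varpi(\overline{Q_t})\le c\int_0^tE.\tag{3.2}$$

Moreover, for $F\in L^2(0,T;H^1)\cap L^1(A)$, formula (2.11) yields

$$\int F\,dA=\int_{S_t}F+\int F(1-\xi\cdot n)\,dA-\int_{Q_t}\rho\operatorname{div}(F\xi).\tag{3.3}$$

**The energy estimate.** On $(0,t)$, test the balance laws of the weak solution by $\bar\mu$ and $\bar\sigma/\gamma$, and those of the regular solution by $m$ and $\theta/\gamma$. The latter is allowed because $\bar\mu,\bar\sigma$ are Lipschitz and $\partial_t\bar\chi=V\delta_\Gamma$. Also, (2.4) and approximation of $\xi$ in $C^1$ give

$$c_0\mathcal H^2(\Gamma_0)-\int q\cdot\xi\,d\lambda_t=\int(v\operatorname{div}\xi-q\cdot\partial_t\xi)\,d\lambda.$$

Combining these identities with (2.7) and (2.8), we obtain for a.a. $t$

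$$\begin{aligned}&E(t)+\int_{Q_t}\Bigl(|\nabla m|^2+\frac1\gamma|\nabla\theta|^2\Bigr)+\frac{\mathcal I}\gamma\\&\qquad\le2\int_{S_t}Vm+\int\Bigl(-\alpha v^2+\Bigl(\frac{2\bar\mu}{c_0}+\operatorname{div}\xi\Bigr)v-q\cdot\partial_t\xi\Bigr)d\lambda,\end{aligned}\tag{3.4}$$

where

$$\mathcal I:=\int_{Q_t}(bz-\bar b\bar z)y+k\Bigl(\int zy\,dA-\int_{S_t}\bar zy\Bigr)+\int\hat z(\hat z-\bar z)\,d\varpi.$$

We have $(bz-\bar b\bar z)y\ge(b-\bar b)\bar zy$ and $|b-\bar b|\le c(|m|+|\rho|)$. Write $zy=y^2+\bar zy$ and apply (3.3) to $F=\bar zy$. With (3.2), this gives

$$\mathcal I\ge\frac k2\int y^2dA+\frac12\int\hat z^2d\varpi-c\int_0^tE-c\int_{Q_t}|\rho|\bigl(|y|+|\nabla y|\bigr).\tag{3.5}$$

Next, use (2.6) on $(0,t)$ with $X=B$. Its right-hand side equals

$$\frac2{c_0}\int\bar\mu\,B\cdot q\,d\lambda-2\int_{S_t}Vm-2\int_{Q_t}\rho\operatorname{div}(mB).$$

Consequently, the right-hand side of (3.4) can be written as

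$$\begin{aligned}&\int\Bigl(-\alpha w^2+w\Bigl(\alpha B\cdot q+\frac{2\bar\mu}{c_0}+\operatorname{div}\xi\Bigr)\Bigr)d\lambda\\&\qquad-\int\bigl(q\cdot(\partial_t\xi+B\operatorname{div}\xi)+\mathbb T(q):\nabla B\bigr)d\lambda-2\int_{Q_t}\rho\operatorname{div}(mB).\end{aligned}\tag{3.6}$$

By Definition 2.1(iii), the factor multiplying $w$ vanishes when $s=0$ and $q=\xi$. It is therefore $O(\ell^{1/2})$ by (3.1). Since $(\xi\cdot\nabla)B=0$, expansion around $q=\xi$ gives

$$\mathbb T(q):\nabla B=q\cdot\bigl((\nabla B)^{\mathsf T}\xi-\xi\operatorname{div}B\bigr)+O(\ell).$$

Here $(\nabla B)^{\mathsf T}\xi=-\zeta(s)\nabla\partial_ts$, and direct differentiation shows that

$$\partial_t\xi+B\operatorname{div}\xi+(\nabla B)^{\mathsf T}\xi-\xi\operatorname{div}B=0.$$

So the second integrand in (3.6) is $O(\ell)$. We now use $\rho^2=|\rho|$, Young's inequality and Gronwall's lemma. With

$$\begin{aligned}Z(\tau):={}&\int_{Q_\tau}\bigl(|\rho|+|\nabla m|^2+|\nabla\theta|^2\bigr)+\operatorname*{ess\,sup}_{(0,\tau)}E\\&+\int w^2d\lambda+\int y^2dA+\int\hat z^2d\varpi,\end{aligned}$$

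we conclude that

$$Z(\tau)\le c\int_{Q_\tau}|\rho|\qquad\text{for every }\tau\in(0,T].\tag{3.7}$$

Let $t_0$ be the largest time such that $\rho=0$ on $[0,t_0]$, and suppose that $t_0<T$. By (3.7), all the errors, including $R-\bar R$, vanish before $t_0$. The remaining steps use only (3.2), (3.3), (3.7), (2.4), (2.6) and the difference of the balance laws. We may thus move the origin of time to $t_0$, and it suffices to prove that $Z(\tau)=0$ for some $\tau>0$. From now on $\tau\le1$ is small.

**The balance laws.** Introduce the finite, nondecreasing functions

$$K(\tau):=\sup_f\Bigl(\Bigl|\int_{S_\tau}fm\Bigr|+\Bigl|\int_{S_\tau}f\theta\Bigr|\Bigr),\qquad M(\tau):=\int_{Q_\tau}(|m|+|\theta|),\qquad U:=Z+K.$$

The supremum is taken over $f\in W^{1,5}(S_\tau)$ with $f(\tau)=0$ and $\|Df\|_5\le1$.

Let $\psi$ be Lipschitz with $\psi(\tau)=0$. By (3.3),

$$\begin{aligned}\int\psi\,d(R-\bar R)={}&\int_{Q_\tau}(bz-\bar b\bar z)\psi+k\int_{S_\tau}y\psi+k\int z\psi(1-\xi\cdot n)\,dA\\&-k\int_{Q_\tau}\rho\operatorname{div}(z\psi\xi)+\int\hat z\psi\,d\varpi.\end{aligned}$$

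The second term is bounded by $cK\operatorname{Lip}\psi$. The last three are bounded by $cZ\operatorname{Lip}\psi$, by (3.2) and Young's inequality. In the first term we use
$$|bz-\bar b\bar z|\le c(|m|+|\theta|+|\rho|+m^2+\theta^2).$$
The difference of the balance laws (2.3) therefore gives

$$\begin{aligned}&\Bigl|\int_{Q_\tau}(-\alpha m\,\partial_t\psi+\nabla m\cdot\nabla\psi)\Bigr|+\Bigl|\int_{Q_\tau}(-\theta\,\partial_t\psi+\nabla\theta\cdot\nabla\psi)\Bigr|\\&\qquad\le c\,U(\tau)\operatorname{Lip}\psi+c\int_{Q_\tau}|\psi|(|m|+|\theta|).\end{aligned}\tag{3.8}$$

We make two choices of $\psi$, each with $a=\alpha$ for $m$ and $a=1$ for $\theta$.

First, let $f$ be admissible in the definition of $K$, and solve $-a\partial_t\psi-\Delta\psi=f\delta_\Gamma$ with $\partial_\nu\psi=0$ and $\psi(\tau)=0$. Lemma 2.9, with time reversed, gives $\operatorname{Lip}\psi\le c\tau^{1/10}$. In particular $|\psi(t)|\le c(\tau-t)$. Hence

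$$K(\tau)\le c\tau^{1/10}U(\tau)+c\int_0^\tau M(t)\,dt.\tag{3.9}$$

Second, for $|g|\le1$ and $\delta\in(0,1/2)$, take

$$\psi(t):=\frac1a\int_t^\tau e^{(\delta+(t'-t)/a)\Delta}g(t')\,dt'.$$

Then $-a\partial_t\psi-\Delta\psi=e^{\delta\Delta}g$. By (2.12), $|\psi|\le c\tau$ and $\operatorname{Lip}\psi\le c|\log\delta|$. We also have $\|m-e^{\delta\Delta}m\|_2\le\delta^{1/2}\|\nabla m\|_2$, and likewise for $\theta$. Taking the supremum over $g$ in (3.8) and absorbing $c\tau M(\tau)$, we find

$$M(\tau)\le c|\log\delta|\,U(\tau)+c\delta^{1/2}.\tag{3.10}$$

**The averaged height.** For $\omega\in\Gamma_t$, put

$$h(\omega,t):=\int\eta(r)\,\rho(\omega+rN,t)\,dr.$$

We claim that

$$\int_{Q_\tau}|\rho|\le c\int_{S_\tau}|h|+c\tau Z(\tau).\tag{3.11}$$

If $r\mapsto\chi(\omega+rN,t)$ is nondecreasing on $(-2r_0,2r_0)$, then $\rho$ has one sign on this segment, and $\int\eta|\rho|\,dr=|h|$. Every other segment contains a downward jump. By slicing, the base points of those segments form a set of area at most
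$$c\int_{\{|s|<2r_0\}}(N\cdot n)^-dA_t\le cE(t).$$
This controls $\rho$ in $\{|s|<r_0\}$. In $\{|s|>r_0/2\}$, the total variation of $\rho(t)$ is at most $cE(t)$ by (3.2). Each component of this set contains a component of $\{r_0/2<|s|<r_0\}$, so Poincaré's inequality completes the proof of (3.11).

To estimate $h$, let $\varphi$ solve

$$-\alpha(\partial_t^\circ\varphi+\kappa V\varphi)-\Delta_\Gamma\varphi=\operatorname{sign}h\ \text{ on }S_\tau,\qquad\varphi(\tau)=0.$$

For small $\tau$, the $\Gamma_t$ are graphs over one smooth surface. In these coordinates the equation has continuous leading coefficients and bounded lower order ones. The $L^5$ theory [16, Ch. IV] bounds $\varphi$ in $W^{2,1}_5$ by $c\tau^{1/5}$. As the space dimension is two, $\varphi$ and $\nabla_\Gamma\varphi$ are continuous, and

$$\|\varphi\|_\infty+\|\nabla_\Gamma\varphi\|_\infty+\|D\varphi\|_5\le c\tau^{1/5}.\tag{3.12}$$

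The constants do not depend on $\tau$, since $\varphi$ can be extended by zero past $\tau$. We extend $\varphi$ constantly along the normals. Below, $\approx$ means equality up to an error bounded by $c\tau^{1/5}Z(\tau)$.

The map $\Psi(\omega,t,r):=(\omega+rN,t)$ is a $C^1$ diffeomorphism onto the tube, with $dx\,dt=J\,d\mathcal H^2dt\,dr$ and $J=1+O(r)$. Since $\bar\chi\circ\Psi$ depends only on $r$, the change of variables for $BV$ functions and (2.4) give

$$c_0\int_{S_\tau}\partial_Yh=\int\eta J^{-1}(d\Psi\,Y)\cdot(q,v)\,d\lambda$$

for every continuous field $Y$ tangent to $S_\tau$.

For $Y=(\nabla_\Gamma\varphi,0)$, the spatial part of $J^{-1}d\Psi\,Y$ differs from $\nabla\varphi$ by a vector orthogonal to $N$ of size $O(|s|\,|\nabla_\Gamma\varphi|)$. For $Y=\varphi\,(-VN,1)$, we have $d\Psi\,Y=\varphi\,(-VN+s\,\partial_t^\circ N,1)$, and $\partial_t^\circ N$ is orthogonal to $N$. The component of $q$ orthogonal to $N$ is at most $|q-\xi|$, and
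$$|s|\,|q-\xi|+|s|\,|w|\le c(\ell+w^2).$$
We integrate by parts on $S_\tau$, using $h(0)=0$ and $\varphi(\tau)=0$, and obtain

$$\int\eta\,q\cdot\nabla\varphi\,d\lambda\approx-c_0\int_{S_\tau}h\,\Delta_\Gamma\varphi,\qquad\int\eta\,\varphi\,w\,d\lambda\approx-c_0\int_{S_\tau}h(\partial_t^\circ\varphi+\kappa V\varphi).\tag{3.13}$$

Now take $X=\eta(s)\varphi N$ in (2.6). Where $|s|<r_0$, we have $\nabla X=N\otimes\nabla\varphi+\varphi\nabla^2s$, $(\nabla^2s)N=0$ and $0\le1-q\cdot N\le2\ell$. Elsewhere $\ell=1$. Thus

$$\begin{aligned}\alpha v\,q\cdot X+\mathbb T(q):\nabla X={}&\eta(\alpha\varphi w+q\cdot\nabla\varphi)+(\alpha\partial_ts-\Delta s)\,q\cdot X\\&+O\bigl(\tau^{1/5}(\ell+w^2)\bigr).\end{aligned}$$

Set $F:=2\bar\mu-c_0(\alpha\partial_ts-\Delta s)$. By (3.13) and the equation for $\varphi$, identity (2.6) becomes

$$c_0\int_{S_\tau}|h|\approx\int F\,X\cdot n\,dA+2\int_{S_\tau}m\varphi-2\int_{Q_\tau}\rho\operatorname{div}(mX).$$

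The function $F$ is continuous, vanishes on $\Gamma_t$, and is Lipschitz along the normals. Since $X$ is normal, $|\operatorname{div}(FX)|\le c\tau^{1/5}$. The first term on the right therefore equals $-\int_{Q_\tau}\rho\operatorname{div}(FX)\approx0$. The last term is $\approx0$ by Young's inequality. The middle term is at most $c\tau^{1/5}K(\tau)$ by (3.12). Together with (3.7) and (3.11), this proves

$$Z(\tau)\le c\tau^{1/5}U(\tau).\tag{3.14}$$

**Conclusion.** We finish with an argument of Yudovich type. Add (3.9) and (3.14), absorb the terms with a power of $\tau$, and use (3.10). For all small $\tau$ and all $\delta\in(0,1/2)$,

$$U(\tau)\le c|\log\delta|\int_0^\tau U+c\delta^{1/2}.$$

Gronwall's lemma gives $U(\tau)\le c\,\delta^{1/2-c\tau}$. Letting $\delta\searrow0$, we obtain $U(\tau)=0$ for small $\tau$, which contradicts the definition of $t_0$.

Hence $Z(T)=0$. By (3.2), $\varpi=0$ and $\ell=0$ $\lambda$-a.e. So $\lambda$ is concentrated on $\{s=0,\ q=N\}$, and (2.4) gives $\langle1\rangle=c_0\delta_\Gamma$. The last assertion of Theorem 2.5 follows by applying Theorem 2.4 to every sequence $\varepsilon\searrow0$. ∎

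## 4. A priori estimates

We return to (1.1)–(1.4) and abbreviate

$$z_\varepsilon:=\sigma_\varepsilon-\gamma\mu_\varepsilon,\qquad\Pi_\varepsilon:=\frac{(1-u_\varepsilon^2)^+}\varepsilon,\qquad P_\varepsilon:=\hat p(u_\varepsilon)\Pi_\varepsilon,$$

$$a_\varepsilon:=\sqrt\varepsilon\,\nabla u_\varepsilon,\qquad\beta_\varepsilon:=\sqrt{2\mathcal W(u_\varepsilon)/\varepsilon}.$$

Equation (1.2) takes the form

$$-\varepsilon\Delta u_\varepsilon+g_\varepsilon=f_\varepsilon,\qquad g_\varepsilon:=\mathcal W'(u_\varepsilon)/\varepsilon,\quad f_\varepsilon:=\mu_\varepsilon-\alpha\varepsilon\,\partial_tu_\varepsilon.\tag{4.1}$$

**First a priori estimate.** As in [6], testing the three equations by $\mu_\varepsilon$, $\partial_tu_\varepsilon$ and $\sigma_\varepsilon/\gamma$ yields

$$\mathcal E_\varepsilon(t)+\int_{Q_t}\Bigl(|\nabla\mu_\varepsilon|^2+\frac1\gamma|\nabla\sigma_\varepsilon|^2+\alpha\varepsilon|\partial_tu_\varepsilon|^2+\frac1\gamma P_\varepsilon z_\varepsilon^2\Bigr)=\mathcal E_\varepsilon(0)\le c.\tag{4.2}$$

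In particular, $f_\varepsilon$ is bounded in $L^2(Q)$ and $f_\varepsilon-\mu_\varepsilon\to0$ there. Integrating (2.10) in time, we infer

$$(|a_\varepsilon|^2-\beta_\varepsilon^2)^+\to0\quad\text{in }L^1(Q).\tag{4.3}$$

**Second a priori estimate.** Let $\Phi(r):=\int_{-1}^r\sqrt{2\mathcal W}$, so that $\Phi(1)=c_0$. We have $\nabla\Phi(u_\varepsilon)=\beta_\varepsilon a_\varepsilon$ and $\partial_t\Phi(u_\varepsilon)=\beta_\varepsilon\sqrt\varepsilon\,\partial_tu_\varepsilon$. Hence

$$\Phi(u_\varepsilon)\ \text{ is bounded in }L^\infty(0,T;W^{1,1})\cap C^{1/2}([0,T];L^1).\tag{4.4}$$

**Third a priori estimate.** Fix $\delta\in(0,1/8]$ and $\phi\in C^1(\overline Q)$. Let $\vartheta(r)$ equal $0$ for $|r|\le1-2\delta$, equal $1$ for $|r|\ge1-\delta$, and be affine in between. Let $\Sigma(r)$ be the truncation of $\varepsilon^{-1/4}r$ to $[-1,1]$. We test (4.1) by $\vartheta(u_\varepsilon)\Sigma(g_\varepsilon-\phi)$. The Laplacian contributes

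$$\int_Q\vartheta'\,\Sigma\,|a_\varepsilon|^2+\int_Q\vartheta\,\Sigma'\bigl(\mathcal W''(u_\varepsilon)|\nabla u_\varepsilon|^2-\varepsilon\nabla u_\varepsilon\cdot\nabla\phi\bigr).$$

We have $\mathcal W''>0$ on the support of $\vartheta$, $0\le\Sigma'\le\varepsilon^{-1/4}$, and $r\Sigma(r)\ge|r|-\varepsilon^{1/4}$. Therefore

$$\int_{\{|u_\varepsilon|\ge1-\delta\}}|g_\varepsilon-\phi|\le\|f_\varepsilon-\phi\|_{L^1(Q)}+\frac1\delta\int_{\{1-2\delta\le|u_\varepsilon|\le1-\delta\}}|a_\varepsilon|^2+c_\phi\,\varepsilon^{1/4}.\tag{4.5}$$

Choose $\delta=1/8$ and $\phi=0$. We have $\Pi_\varepsilon\le c|g_\varepsilon|$ where $|u_\varepsilon|\ge7/8$, and $\Pi_\varepsilon\le c\beta_\varepsilon^2$ elsewhere. With (4.2) and the Cauchy–Schwarz inequality, this gives

$$\|\Pi_\varepsilon\|_{L^1(Q)}+\|P_\varepsilon z_\varepsilon\|_{L^1(Q)}\le c.\tag{4.6}$$

## 5. Asymptotics and identification of the reaction

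We now prove Theorem 2.4. Subsequences are not relabeled.

**Compactness.** Use (4.4), Ascoli's theorem and the inequality $|r-r'|^2\le c|\Phi(r)-\Phi(r')|$. We obtain

$$u_\varepsilon\to u=2\chi-1\ \text{ in }C^0([0,T];L^2),\qquad\Phi(u_\varepsilon)\to c_0\chi\ \text{ in }C^0([0,T];L^1),$$

with $\chi$ as in Definition 2.2. By (4.6), the time derivatives of $\alpha\mu_\varepsilon+u_\varepsilon$ and $\sigma_\varepsilon$ are bounded in $L^1(0,T;(H^2)^*)$. So $\mu_\varepsilon$ and $\sigma_\varepsilon$ converge in $L^2(0,T;(H^2)^*)$ by [22, Cor. 4]. They are bounded in $L^2(0,T;H^1)$, hence converge in $L^2(Q)$. We may assume that all three components converge a.e.

**The varifold.** Put $\omega_\varepsilon:=\max\{|a_\varepsilon|,\beta_\varepsilon\}$. By (4.3), $\omega_\varepsilon-\beta_\varepsilon\to0$ in $L^2(Q)$. Where $\omega_\varepsilon>0$, set

$$q_\varepsilon:=a_\varepsilon/\omega_\varepsilon\in\mathbb B,\qquad v_\varepsilon:=\sqrt\varepsilon\,\partial_tu_\varepsilon/\omega_\varepsilon.$$

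The images of $\omega_\varepsilon^2\,dx\,dt$ under $(x,t)\mapsto(x,t,q_\varepsilon)$ converge to a measure $\lambda$. Its time marginal is at most $c\,dt$ by (4.2), so $\lambda=\lambda_t\,dt$. By the Cauchy–Schwarz inequality, the images of $v_\varepsilon\omega_\varepsilon^2\,dx\,dt$ converge to $v\lambda$ for some $v\in L^2(\lambda)$. The integral of $v^2$ against nonnegative continuous weights is lower semicontinuous (cf. [15]).

Up to terms tending to zero in $L^1(Q)$, we have

$$\nabla\Phi(u_\varepsilon)=q_\varepsilon\omega_\varepsilon^2,\qquad\partial_t\Phi(u_\varepsilon)=v_\varepsilon\omega_\varepsilon^2,\qquad e_\varepsilon=\tfrac12(1+|q_\varepsilon|^2)\omega_\varepsilon^2.$$

This proves (2.4) and identifies the limit of $e_\varepsilon$. Testing (1.2) by $X\cdot\nabla u_\varepsilon$ gives

$$\int_Q\bigl(\alpha v_\varepsilon\,q_\varepsilon\cdot X\,\omega_\varepsilon^2+(a_\varepsilon\otimes a_\varepsilon-e_\varepsilon I):\nabla X\bigr)=-\int_Qu_\varepsilon\operatorname{div}(\mu_\varepsilon X),$$

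and (2.6) follows in the limit.

**The pure phases.** By (4.6), the images of $\Pi_\varepsilon\,dx\,dt$ under $u_\varepsilon$ converge to a finite measure $\pi^*$ on $[-1,1]$. On the set $\{1-2\delta\le|u_\varepsilon|\le1-\delta\}$ we have
$$\beta_\varepsilon^2=\tfrac12(1-u_\varepsilon^2)\Pi_\varepsilon\le2\delta\Pi_\varepsilon.$$
By (4.3), the upper limit of the second term on the right of (4.5) is therefore at most $2\pi^*(\{1-2\delta\le|r|<1\})$. This tends to zero with $\delta$. Letting $\phi$ approach $\mu$ in $L^1(Q)$, we deduce

$$\lim_{\delta\searrow0}\limsup_{\varepsilon\searrow0}\int_{\{|u_\varepsilon|\ge1-\delta\}}|g_\varepsilon-\mu|=0.$$

Since $(1-u_\varepsilon^2)/\varepsilon=-g_\varepsilon/u_\varepsilon$ and $1/u_\varepsilon\to u$ a.e., it follows that

$$\lim_{\delta\searrow0}\limsup_{\varepsilon\searrow0}\int_{\{|u_\varepsilon|\ge1-\delta\}}\Bigl|\frac{1-u_\varepsilon^2}\varepsilon+u\mu\Bigr|=0.\tag{5.1}$$

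The measure of $\{|u_\varepsilon|<1-\delta\}$ tends to zero, so $(u_\varepsilon^2-1)^+/\varepsilon\to(u\mu)^+$ in $L^1(Q)$.

Now test (4.1) by $\phi u_\varepsilon$ and use the identity $r\mathcal W'(r)=4\mathcal W(r)-(1-r^2)$. This gives

$$\int_Q\phi\,\frac{1-u_\varepsilon^2}\varepsilon=\int_Q\phi\bigl(|a_\varepsilon|^2+2\beta_\varepsilon^2-u\mu\bigr)+o(1).$$

Adding $(u_\varepsilon^2-1)^+/\varepsilon$, we conclude that

$$\Pi_\varepsilon\to\langle2+|q|^2\rangle+(u\mu)^-\quad\text{weakly star on }\overline Q.\tag{5.2}$$

**The reaction term.** Let $j\ge0$ be continuous on $[-1,1]$. Let $G=G(x,t,\zeta)\ge0$ be bounded and Lipschitz on $\overline Q\times\mathbb R$. Omitting the arguments $(x,t)$, we claim that

$$\liminf_{\varepsilon\searrow0}\int_Qj(u_\varepsilon)\Pi_\varepsilon G(z_\varepsilon)\ge\sqrt2\int_{-1}^1j\ \int G(z)\,dA+\int_Qj(u)(u\mu)^-G(z).\tag{5.3}$$

By (5.1), the set $\{|u_\varepsilon|\ge1-\delta\}$ produces the last integral, up to an error that vanishes with $\delta$. On its complement we have $\Pi_\varepsilon=\sqrt2\beta_\varepsilon/\sqrt\varepsilon$, and $\sqrt\varepsilon\beta_\varepsilon$ is bounded below by a positive constant depending on $\delta$. Hence

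$$\Pi_\varepsilon\ge\sqrt2\,|\nabla u_\varepsilon|-c_\delta(|a_\varepsilon|^2-\beta_\varepsilon^2)^+$$

there. Let $J_\delta(r):=\int_{-1}^rj\,1_{(-1+\delta,1-\delta)}$, and take $X\in C_c^1(Q)^3$ with $|X|\le1$. Since $G(z_\varepsilon)\to G(z)$ weakly in $L^2(0,T;H^1)$, formula (2.11) gives

$$\int_QG(z_\varepsilon)|\nabla J_\delta(u_\varepsilon)|\ge-\int_QJ_\delta(u_\varepsilon)\operatorname{div}(G(z_\varepsilon)X)\to J_\delta(1)\int G(z)\,X\cdot n\,dA.$$

Taking the supremum over $X$ and then letting $\delta\searrow0$ proves (5.3).

Consider the images of $P_\varepsilon\,dx\,dt$ under $(x,t)\mapsto(x,t,z_\varepsilon)$. They have bounded masses and second moments, by (4.6) and (4.2). So they converge, together with their first moments, to a measure $\Lambda$ on $\overline Q\times\mathbb R$. By (5.3) with $j=\hat p$,

$$\Lambda=(kA+b)\otimes\delta_{z(x,t)}+\Lambda',\qquad\Lambda'\ge0.$$

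Let $\varpi$ be the projection of $\Lambda'$ onto $\overline Q$, and let $\hat z$ be the conditional mean of $\zeta$ under $\Lambda'$. Then

$$P_\varepsilon\to kA+b+\varpi,\qquad P_\varepsilon z_\varepsilon\to(kA+b)z+\hat z\varpi=R,$$

and (2.3) follows from (1.1) and (1.3). By Jensen's inequality, the projection of $\zeta^2\Lambda$ dominates $(kA+b)z^2+\hat z^2\varpi$. In particular $z\in L^2(A)$ and $\hat z\in L^2(\varpi)$. Integrating (4.2) against nonnegative functions of $t$ and using lower semicontinuity, we obtain (2.7).

Next, apply (5.3) with $j=p^*-\hat p$ and $G$ independent of $\zeta$, and subtract the result from $p^*$ times (5.2). The volume terms cancel. Since $2\sqrt2=3c_0$, we get

$$\varpi\le p^*\bigl(\langle2+|q|^2\rangle-3c_0A\bigr).$$

This implies the second inequality in (2.5). For constant $\hat p$, equality holds by (5.2), which is the last assertion of the theorem.

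**The distribution of the values of $u_\varepsilon$.** It remains to show that $\langle|q|^2\rangle\ge c_0A$. Fix $0\le\phi\in C^1(\overline Q)$ and set $A_\phi:=\int\phi\,dA$. Let $\pi$ and $\nu$ be the limits on $(-1,1)$ of the images under $u_\varepsilon$ of $\phi\,\Pi_\varepsilon\,dx\,dt$ and $\phi\,|a_\varepsilon|^2dx\,dt$.

Test (4.1) by $\phi\,j(u_\varepsilon)$ with $j\in C_c^1(-1,1)$. Since $j(u_\varepsilon)\to0$ in $L^2(Q)$, we obtain $\int j'\,d\nu=\int rj\,d\pi$, that is, $\nu'=-r\pi$. Thus $\nu$ is a function of bounded variation. Define

$$\Theta(r):=\frac{\sqrt2\,\nu(r)}{1-r^2}\ge0,\qquad\varrho:=\frac\pi{\sqrt2}-\Theta\,dr.$$

By (4.3), $\nu\le\frac12(1-r^2)\pi$, so $\varrho\ge0$. The equation for $\nu$ becomes

$$(1-r^2)\,\Theta'=-2r\varrho.\tag{5.4}$$

Hence $\Theta$ is nondecreasing on $(-1,0)$ and nonincreasing on $(0,1)$.

Where $|u_\varepsilon|<1$, Young's inequality gives

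$$2|\nabla u_\varepsilon|\le\frac{\sqrt2\,|a_\varepsilon|^2}{1-u_\varepsilon^2}+\frac{\Pi_\varepsilon}{\sqrt2}.$$

For $0\le j\in C_c(-1,1)$, lower semicontinuity of the total variation yields $\liminf\int_Q\phi\,j(u_\varepsilon)|\nabla u_\varepsilon|\ge A_\phi\int j$. Therefore

$$2A_\phi\,dr\le2\Theta\,dr+\varrho.\tag{5.5}$$

Suppose that $\Theta<A_\phi$ on a set of positive measure. By monotonicity, $\Theta\le A_\phi-\delta$ near one of the endpoints, for some $\delta>0$. There, (5.5) gives $\varrho\ge2\delta\,dr$. Then (5.4) forces $\Theta\to-\infty$ at that endpoint, contradicting $\Theta\ge0$. So $\Theta\ge A_\phi$ a.e., and

$$\int\phi\,|q|^2d\lambda=\lim_{\varepsilon\searrow0}\int_Q\phi\,|a_\varepsilon|^2\ge\int_{-1}^1\frac{1-r^2}{\sqrt2}\,\Theta\,dr\ge c_0A_\phi.$$

This finishes the proof of Theorem 2.4. ∎

## 6. Existence on a short time interval

We prove Proposition 2.6 by a fixed point argument, following the approach of [5] for the Stefan problem with kinetic undercooling. Let $\mathcal K$ be the set of pairs $(\mu,\sigma)$ on $\overline Q$ with initial value $(\mu_0,\sigma_0)$ and Lipschitz constants at most $L$. For large $L$, it is a nonempty, convex and compact subset of $C^0(\overline Q)^2$.

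**The surfaces.** Given $(\mu,\sigma)\in\mathcal K$, we seek $\Gamma_t$ as a normal graph of height $H$ over $\Gamma_0$. In local coordinates, the law $c_0(\alpha V+\kappa)=2\mu$ reads

$$\partial_tH=\sum_{i,j}a_{ij}(\omega,H,\nabla H)\,\partial_{ij}H+F(\omega,t,H,\nabla H),\qquad H(0)=0.$$

For small $(H,\nabla H)$, the coefficients $a_{ij}$ are smooth and uniformly elliptic, and $F$ is Lipschitz with a constant $c_L$. The linear $L^5$ theory [16, Ch. IV] and the contraction principle give a unique solution in $W^{2,1}_5$ for $T\le T_L$. Schauder estimates then bound $\partial_tH$ and $\nabla^2H$ in a Hölder norm.

By (2.9), $F(\omega,0,0,0)=0$. The equation therefore remains valid if we set $H=0$ and $\mu=\mu_0$ for $t<0$. The time difference quotients of $H$ vanish for sufficiently negative times. They solve linear equations with continuous leading coefficients, and with lower order coefficients and sources bounded by $c_L$. Hence $\|\partial_tH\|_{W^{2,1}_5}\le c_L$.

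In particular, $\nabla\partial_tH$ is continuous and Definition 2.1(i) holds, with bounds depending on $L$. Moreover, $V$ and $z$ are bounded by $c_L$ in $W^{1,5}(S_T)$, and both vanish at $t=0$ by (2.9).

**The bulk equations.** Let $u=\pm1$ be determined by these surfaces, and put $g:=\hat p(u)(u\mu)^-z$. For the formal problem, put $g:=0$. Solve

$$\alpha\partial_t\tilde\mu-\Delta\tilde\mu=(kz-2V)\delta_\Gamma+g,\qquad\partial_t\tilde\sigma-\Delta\tilde\sigma=-kz\,\delta_\Gamma-g$$

with Neumann conditions and initial value $(\mu_0,\sigma_0)$. We estimate three contributions to the Lipschitz constants.

- The surface sources contribute at most $c_LT^{1/10}$, by Lemma 2.9.
- The initial data and the time independent source $g(0)$ contribute at most a constant $C_0$ independent of $L$, by (2.12).
- The source $g-g(0)$ is bounded by $c_L$, so it contributes at most $c_LT^{1/2}$ to the spatial gradients. Its time derivative has the form $g_1+g_2\delta_\Gamma$ with $|g_1|,|g_2|\le c_L$. By (2.12) and the first estimate in Lemma 2.9, it contributes at most $c_LT^{1/10}$ to the time derivatives.

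Choose $L>C_0$ and then $T$ small. The map $(\mu,\sigma)\mapsto(\tilde\mu,\tilde\sigma)$ now sends $\mathcal K$ into itself.

This map is continuous. If the arguments converge uniformly, compactness and uniqueness show that the heights converge, together with $\partial_tH$ and $\nabla^2H$. The sources then converge as measures, and the images converge by uniqueness for the heat equation. Schauder's theorem provides a fixed point, which is a regular solution because $\partial_tu=2V\delta_\Gamma$. ∎

## References

[1] N. D. Alikakos, P. W. Bates, and X. Chen, *Convergence of the Cahn–Hilliard equation to the Hele-Shaw model*, Arch. Rational Mech. Anal., **128** (1994), pp. 165–205.

[2] H. Brezis and W. A. Strauss, *Semi-linear second-order elliptic equations in $L^1$*, J. Math. Soc. Japan, **25** (1973), pp. 565–590.

[3] G. Caginalp and X. Chen, *Convergence of the phase field model to its sharp interface limits*, European J. Appl. Math., **9** (1998), pp. 417–445.

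[4] X. Chen, *Global asymptotic limit of solutions of the Cahn–Hilliard equation*, J. Differential Geom., **44** (1996), pp. 262–311.

[5] X. Chen and F. Reitich, *Local existence and uniqueness of solutions of the Stefan problem with surface tension and kinetic undercooling*, J. Math. Anal. Appl., **164** (1992), pp. 350–362.

[6] P. Colli, G. Gilardi, and D. Hilhorst, *On a Cahn–Hilliard type phase field system related to tumor growth*, Discrete Contin. Dyn. Syst., **35** (2015), pp. 2423–2442.

[7] L. C. Evans and R. F. Gariepy, "Measure theory and fine properties of functions", CRC Press, Boca Raton, 1992.

[8] M. Fei, T. Tao, and W. Wang, *Sharp interface limit of a diffuse interface model for tumor-growth*, arXiv:1708.07468.

[9] J. Fischer, S. Hensel, T. Laux, and T. M. Simon, *A weak-strong uniqueness principle for the Mullins–Sekerka equation*, arXiv:2404.02682.

[10] J. Fischer, T. Laux, and T. M. Simon, *Convergence rates of the Allen–Cahn equation to mean curvature flow: a short proof based on relative entropies*, SIAM J. Math. Anal., **52** (2020), pp. 6222–6233.

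[11] H. Garcke, K. F. Lam, R. Nürnberg, and E. Sitka, *A multiphase Cahn–Hilliard–Darcy model for tumour growth with necrosis*, arXiv:1701.06656.

[12] A. Hawkins-Daarud, K. G. van der Zee, and J. T. Oden, *Numerical simulation of a thermodynamically consistent four-species tumor growth model*, Int. J. Numer. Methods Biomed. Eng., **28** (2012), pp. 3–24.

[13] S. Hensel and T. Laux, *A new varifold solution concept for mean curvature flow: convergence of the Allen–Cahn equation and weak-strong uniqueness*, arXiv:2109.04233.

[14] D. Hilhorst, J. Kampmann, T. N. Nguyen, and K. G. van der Zee, *Formal asymptotic limit of a diffuse-interface tumor-growth model*, Math. Models Methods Appl. Sci., **25** (2015), pp. 1011–1043.

[15] J. E. Hutchinson, *Second fundamental form for varifolds and the existence of surfaces minimising curvature*, Indiana Univ. Math. J., **35** (1986), pp. 45–71.

[16] O. A. Ladyženskaja, V. A. Solonnikov, and N. N. Ural'ceva, "Linear and quasilinear equations of parabolic type", American Mathematical Society, Providence, 1968.

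[17] A. Lunardi, "Analytic semigroups and optimal regularity in parabolic problems", Birkhäuser, Basel, 1995.

[18] S. Melchionna and E. Rocca, *Varifold solutions of a sharp interface limit of a diffuse interface model for tumor growth*, Interfaces Free Bound., **19** (2017), pp. 571–590.

[19] R. L. Pego, *Front migration in the nonlinear Cahn–Hilliard equation*, Proc. Roy. Soc. London Ser. A, **422** (1989), pp. 261–278.

[20] F. Riva and E. Rocca, *A rigorous approach to the sharp interface limit for phase-field models of tumor growth*, arXiv:2402.19156.

[21] E. Rocca and R. Scala, *A rigorous sharp interface limit of a diffuse interface model related to tumor growth*, arXiv:1606.04663.

[22] J. Simon, *Compact sets in the space $L^p(0,T;B)$*, Ann. Mat. Pura Appl. (4), **146** (1987), pp. 65–96.

[23] H. M. Soner, *Convergence of the phase-field equations to the Mullins–Sekerka problem with kinetic undercooling*, Arch. Rational Mech. Anal., **131** (1995), pp. 139–197.
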